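\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}

\begin{document}

\title{Trisections, eyeglass twists and the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert-Cole showed that two $(g;k,0,0)$-trisections of homeomorphic 4-manifolds differ by regluing one handlebody by an element of the Johnson kernel. We give a short proof. It needs no model trisection, and it replaces the original case analysis by one statement about a single Heegaard splitting and a one-line identity in an exterior power. The method also removes the restriction on the type: the conclusion holds for any two trisections of the same type of homeomorphic, simply connected 4-manifolds.
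\end{abstract}

\maketitle

\section{Introduction}

Integral homology 3-spheres arise from a Heegaard splitting of $S^3$ by altering the gluing map by an element of the Torelli group $\cI_g$. Morita \cite{Morita} found that a smaller group is enough, namely the kernel $\cK_g$ of the Johnson homomorphism $\tau$.

The trisections of Gay and Kirby \cite{GK} give a setting for such statements in dimension 4. A $(g;k_1,k_2,k_3)$-{\it trisection} writes a closed, oriented, smooth 4-manifold as $Z_1\cup Z_2\cup Z_3$, where
\begin{enumerate}
\item $Z_i\cong\natural_{k_i}S^1\times B^3$ for each $i$, and
\item $H_\alpha=Z_3\cap Z_1$, $H_\beta=Z_1\cap Z_2$ and $H_\gamma=Z_2\cap Z_3$ are genus $g$ handlebodies with common boundary $\Sigma=Z_1\cap Z_2\cap Z_3$.
\end{enumerate}
The triple $(H_\alpha,H_\beta,H_\gamma)$ is the {\it spine}. It determines the trisection up to diffeomorphism \cite{LP,GK}. For a mapping class $\phi$ of $\Sigma$, write $\phi(H_\gamma)$ for the handlebody $H_\gamma$ cut off and reglued by $\phi$. Our purpose is to give a simpler proof of the following theorem of Lambert-Cole.

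\begin{theorem}[{\cite[Theorem 1.1]{LC}}]
\label{thm:main}
Let $\cT_X$ and $\cT_Y$ be $(g;k,0,0)$-trisections of homeomorphic, closed, smooth 4-manifolds $X$ and $Y$. If $(H_\alpha,H_\beta,H_\gamma)$ is the spine of $\cT_X$, then $(H_\alpha,H_\beta,\phi(H_\gamma))$ is a spine of $\cT_Y$ for some $\phi\in\cK_g$.
\end{theorem}

\subsection{The simplification}

We keep the outline of \cite{LC}, which goes back to Morita. One relates the two spines by some $\psi\in\cI_g$. One then cancels $\tau(\psi)$ with two Torelli elements, the first extending over both $H_\alpha$ and $H_\beta$ and the second over $H_\gamma$. The difficulty is to find enough such elements. In \cite[Proposition 4.2]{LC} this is done on a model diagram built from the intersection form, by dividing the target of $\tau$ into subspaces and filling them with more than two dozen families of 3-chains.

We never draw the three handlebodies together. Let $V=H_1(\Sigma;\ZZ)$ and let $L_\lambda\subset V$ be the Lagrangian of $H_\lambda$. Since $V=L_\alpha+L_\gamma=L_\beta+L_\gamma$, multilinearity gives
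\[
\Lambda^3V=L_\alpha\wedge L_\beta\wedge V+L_\gamma\wedge V\wedge V.
\]
Each summand involves just one Heegaard splitting: $(H_\alpha,H_\beta)$ for the first and the double $(H_\gamma,H_\gamma)$ for the second. Both splittings are standard, so one proposition, with two short cases, realizes both summands. The intersection form plays no part in this step. The same two splittings also supply $\psi$.

The proof of Theorem \ref{thm:main} quotes Waldhausen's theorem, the formula of \cite{FKSZ} for the intersection form, and the textbook properties of $\tau$. All three are also inputs to \cite{LC}. No result of \cite{LC} or \cite{Morita} is used in it.

\subsection{Trisections of other types}

With a little more linear algebra, the argument gives a stronger statement. We prove it separately in Section \ref{sec:general}.

\begin{theorem}
\label{thm:general}
Let $X$ and $Y$ be closed, oriented, smooth 4-manifolds with $H_1(X;\ZZ)=H_1(Y;\ZZ)=0$ and isomorphic intersection forms. Let $\cT_X$ and $\cT_Y$ be $(g;k_1,k_2,k_3)$-trisections of them. Then $\cT_Y$ is obtained from $\cT_X$ by regluing any prescribed one of the three handlebodies by an element of $\cK_g$.
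\end{theorem}

\subsection{Earlier work}

The Torelli version of Theorem \ref{thm:main} rests on the normal form of Feller, Klug, Schirmer and Zemke \cite[Theorem 4.4]{FKSZ}, and Lemma \ref{lem:triple} is the linear algebra behind that normal form. Tanimoto \cite{Tanimoto} has a Torelli version for relative trisections. Eyeglass twists are taken from Freedman and Scharlemann \cite{FS}. Twisting along annuli is classical and is used in \cite{LC} as well. For a single handlebody, Proposition \ref{prop:homology} is due to Birman \cite{Birman} and Proposition \ref{prop:johnson} to Morita \cite[Lemma 2.5]{Morita}. For splittings of $S^3$, Faes \cite[Section 6]{Faes} studies the symplectic and Johnson images of the Goeritz group, and he too produces new values from old ones by equivariance.

\section{The Johnson homomorphism and eyeglass twists}

Fix a closed, oriented surface $\Sigma$ of genus $g$. Let $\cM_g$ be its mapping class group, let $V=H_1(\Sigma;\ZZ)$ with intersection pairing $\langle\,,\rangle$, and let $\cI_g$ be the kernel of the action of $\cM_g$ on $V$. Curves are simple and closed, and an oriented curve shares its name with its homology class. The Dehn twist $T_c$ acts by $z\mapsto z+\langle c,z\rangle c$.

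A {\it geometric symplectic basis} consists of oriented curves $x_1,y_1,\dots,x_g,y_g$ that are disjoint, except that $x_i$ crosses $y_i$ once, with $\langle x_i,y_i\rangle=1$. Any such basis is carried to any other by a mapping class.

\subsection{Johnson homomorphism}

Put $\omega=\sum x_i\wedge y_i$ and $U=\Lambda^3V/(\omega\wedge V)$. For subgroups $A,B,C\subset V$, we write $A\wedge B\wedge C$ for the span of the corresponding products in $\Lambda^3V$, and also for its image in $U$. The Johnson homomorphism $\tau:\cI_g\to U$ has the following properties; see \cite{Johnson1} or \cite[Section 6.6]{FM}.
\begin{enumerate}
\item[(J1)] $\tau(f\psi f^{-1})=f_*\tau(\psi)$ for $f\in\cM_g$ and $\psi\in\cI_g$.
\item[(J2)] $\tau(T_s)=0$ if $s$ is separating.
\item[(J3)] If nonseparating curves $c,w$ cobound a subsurface of genus 1 containing curves $x,y$ that cross once, then $\tau(T_wT_c^{-1})=\pm\,x\wedge y\wedge c$.
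\end{enumerate}
The {\it Johnson kernel} is $\cK_g=\ker\tau$. When $g\le2$, we have $U=0$ and $\cK_g=\cI_g$. As in \cite{LC}, Johnson's theorem that $\cK_g$ is generated by separating twists \cite{Johnson2} lets one restate the conclusions in terms of such twists. We make no other use of it.

\subsection{Eyeglass twists}

All handlebodies have boundary $\Sigma$, and we regard two as equal if the identity of $\Sigma$ extends to a diffeomorphism between them. A {\it meridian} of $H$ is a curve bounding a disk in $H$. A handlebody is determined by any cut system of meridians, and their classes span its {\it Lagrangian} $L=\ker(V\to H_1(H))$. The meridians of $\phi(H)$ are the images under $\phi$ of those of $H$, so $\phi(H)=H$ exactly when $\phi$ extends over $H$.

Given disjoint oriented curves $u$ and $v$, join them by an arc whose interior misses both. Thickening gives a pair of pants $P$ with $\del P=u\cup v\cup w$. In homology, $w=\pm(u+\epsilon v)$ for some sign $\epsilon$. The {\it eyeglass twist} is
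\[
E_{u,v}=(T_wT_u^{-1}T_v^{-1})^{\epsilon}.
\]
Any choice of arc will serve. The three twists commute, and expanding their action on $V$ gives
\begin{equation}
\label{eq:action}
E_{u,v}(z)=z+\langle u,z\rangle v+\langle v,z\rangle u.
\end{equation}

\begin{lemma}
\label{lem:eyeglass}
If $u$ or $v$ is a meridian of $H$, then $E_{u,v}$ extends over $H$.
\end{lemma}

\begin{proof}
Say $u$ bounds the disk $D$. Twisting $H$ along $D$ extends $T_u$. The annulus $P\cup D$, pushed into $H$, is properly embedded with boundary $v\cup w$. Twisting $H$ along it extends $T_wT_v^{-1}$.
\end{proof}

\section{Heegaard splittings and trisections}

\subsection{Standard splittings}

The {\it Goeritz group} $\cG(H_\alpha,H_\beta)\subset\cM_g$ consists of the classes that extend over both handlebodies.

\begin{definition}
The pair $(H_\alpha,H_\beta)$ is {\it $k$-standard} if there is a geometric symplectic basis in which $x_1,\dots,x_g$ are meridians of $H_\alpha$ and $x_1,\dots,x_k,y_{k+1},\dots,y_g$ are meridians of $H_\beta$.
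\end{definition}

Note that $(H,H)$ is $g$-standard for every handlebody $H$.

\begin{theorem}[\cite{Waldhausen}, with Haken's lemma \cite{Haken}]
\label{thm:waldhausen}
Every Heegaard splitting of $\#_kS^1\times S^2$ is $k$-standard.
\end{theorem}

We need two facts about standard pairs. The first concerns the action on homology.

\begin{proposition}
\label{prop:homology}
Let $(H_\alpha,H_\beta)$ and $(H'_\alpha,H'_\beta)$ be $k$-standard. Every symplectic automorphism $\theta$ of $V$ taking $(L'_\alpha,L'_\beta)$ to $(L_\alpha,L_\beta)$ is induced by a mapping class taking $(H'_\alpha,H'_\beta)$ to $(H_\alpha,H_\beta)$.
\end{proposition}

\begin{proof}
After matching the two geometric symplectic bases by a mapping class, we may assume that the pairs are equal. We must then realize $\theta$ in $\cG=\cG(H_\alpha,H_\beta)$.

The restriction $\theta|_{L_\alpha}$ preserves $L_\alpha\cap L_\beta=\operatorname{span}(x_1,\dots,x_k)$, so it is block triangular. It is therefore a product of sign changes $x_i\mapsto-x_i$, elementary maps $x_j\mapsto x_j-x_i$ with $i\ne j$ and with $i\le k$ or $j>k$, and their inverses. A sign change is realized in $\cG$ by a mapping class that reverses $x_i$ and $y_i$ and fixes the other basis curves. An elementary map is realized by $E_{x_i,y_j}$, by \eqref{eq:action}. This twist lies in $\cG$ by Lemma \ref{lem:eyeglass}, since $x_i$ is a meridian of $H_\alpha$ and one of $x_i,y_j$ is a meridian of $H_\beta$.

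So we may assume that $\theta$ is the identity on $L_\alpha$. Then $\theta(y_i)=y_i+\sum_jS_{ij}x_j$ with $S$ symmetric. Because $\theta$ preserves $L_\beta$, we have $S_{ij}=0$ when $i,j>k$. Hence $\theta$ is induced by
\[
\prod_{i\le k}\Big(T_{x_i}^{S_{ii}}\prod_{j>i}E_{x_i,x_j}^{S_{ij}}\Big).
\]
This lies in $\cG$, as $x_i$ is a meridian of both handlebodies for $i\le k$.
\end{proof}

The second fact is the heart of the proof.

\begin{proposition}
\label{prop:johnson}
Let $(H_\alpha,H_\beta)$ be $k$-standard, with Goeritz group $\cG$. Then $\tau(\cG\cap\cI_g)$ contains $L_\alpha\wedge L_\beta\wedge V$ and $(L_\alpha\cap L_\beta)\wedge V\wedge V$.
\end{proposition}

\begin{proof}
Put $N=\tau(\cG\cap\cI_g)$. By (J1), this subgroup is invariant under $\cG$. The two groups in the statement are spanned by products $a\wedge b\wedge c$ of distinct basis curves such that each handlebody has $a$ or $b$ as a meridian. There are two cases.

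First, $N$ contains $x_i\wedge y_i\wedge c$ for every $i$ and every other basis curve $c$. Indeed, let $F$ be a regular neighborhood of $x_i\cup y_i$ and let $s=\del F$. In each handlebody, $F$ compresses along $x_i$ or $y_i$ to a disk, so $s$ is a meridian of both. Thus $E_{s,c}\in\cG$ by Lemma \ref{lem:eyeglass}, and $E_{s,c}\in\cI_g$ by \eqref{eq:action}. If $P$ is the pair of pants defining this twist, then $F\cup P$ has genus 1 and boundary $c\cup w$. So (J2) and (J3) give $\tau(E_{s,c})=\pm\,x_i\wedge y_i\wedge c$.

Otherwise $a,b,c$ are pairwise disjoint. Let $a^*$ be the basis curve that crosses $a$. Then $a\wedge a^*\wedge c\in N$ by the first case. The twist $E_{a,b}$ lies in $\cG$ by Lemma \ref{lem:eyeglass}. On homology it fixes $a$ and $c$ and sends $a^*$ to $a^*\pm b$. Therefore $N$ contains
\[
E_{a,b}(a\wedge a^*\wedge c)-a\wedge a^*\wedge c=\pm\,a\wedge b\wedge c.\qedhere
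\]
\end{proof}

\subsection{Intersection forms}

A {\it Lagrangian} in a unimodular symplectic lattice is a direct summand of half the rank on which the pairing vanishes. The {\it form} of a triple of Lagrangians is the group
\[
\{(a,b,c)\in L_\alpha\times L_\beta\times L_\gamma: a+b+c=0\},
\]
modulo the subgroup generated by its elements with a zero entry, together with the pairing $(a,b,c)\cdot(a',b',c')=\langle a,b'\rangle$.

The orientation of a trisected 4-manifold and the order of its sectors orient the central surface. We identify that surface with $\Sigma$, respecting orientations.

\begin{theorem}[{\cite[Corollary 3.3 and Theorem 3.6]{FKSZ}}]
\label{thm:FKSZ}
For any trisection of $X$, the form of the Lagrangians of the spine is isomorphic to the intersection form on $H_2(X;\ZZ)$.
\end{theorem}

\begin{lemma}
\label{lem:triple}
A triple of Lagrangians with $V=L_\alpha\oplus L_\gamma=L_\beta\oplus L_\gamma$ is determined, up to symplectic isomorphism, by its form $Q$ and the rank of $V$.
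\end{lemma}

\begin{proof}
The pairing identifies $L_\gamma$ with the dual of $L_\alpha$, and $L_\beta$ is the graph of a map $p:L_\alpha\to L_\gamma$. So the symmetric form $B(a,a')=-\langle a,p(a')\rangle$ on $L_\alpha$ determines the triple. The solutions of $a+b+c=0$ are $(a,-a-p(a),p(a))$, and such a solution has a zero entry exactly when $a\in\ker p$. Thus $Q$ is the form induced by $B$ on $L_\alpha/\ker p$. Since $\ker p$ is a direct summand, $B$ is the sum of $Q$ and a zero form, whose rank is fixed by that of $V$.
\end{proof}

\section{Regluing by the Johnson kernel}

Following \cite{LC}, call $(H_\alpha,H_\beta,H_\gamma)$ a $(g;k,0,0)$-{\it pseudotrisection} if $H_\alpha\cup H_\beta\cong\#_kS^1\times S^2$ and the other two unions are integral homology spheres. The latter condition says that $V=L_\alpha\oplus L_\gamma=L_\beta\oplus L_\gamma$. The form of a pseudotrisection is the form of its Lagrangians.

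\begin{theorem}
\label{thm:pseudo}
Let $(H_\alpha,H_\beta,H_\gamma)$ and $(H'_\alpha,H'_\beta,H'_\gamma)$ be $(g;k,0,0)$-pseudotrisections with isomorphic forms. Then there are $\rho\in\cM_g$ and $\phi\in\cK_g$ such that $\rho$ takes $(H'_\alpha,H'_\beta,H'_\gamma)$ to $(H_\alpha,H_\beta,\phi(H_\gamma))$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:triple}, some symplectic automorphism $\theta$ takes $L'_\lambda$ to $L_\lambda$ for $\lambda=\alpha,\beta,\gamma$. The pairs $(H_\alpha,H_\beta)$ and $(H'_\alpha,H'_\beta)$ are $k$-standard by Theorem \ref{thm:waldhausen}, and the doubles $(H_\gamma,H_\gamma)$ and $(H'_\gamma,H'_\gamma)$ are $g$-standard. So Proposition \ref{prop:homology} gives $f,h\in\cM_g$, both inducing $\theta$, with
\[
f(H'_\alpha)=H_\alpha,\qquad f(H'_\beta)=H_\beta,\qquad h(H'_\gamma)=H_\gamma.
\]
Put $\psi=fh^{-1}\in\cI_g$. Since $\Lambda^3V=(L_\alpha+L_\gamma)\wedge(L_\beta+L_\gamma)\wedge V$, we have
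\begin{equation}
\label{eq:sum}
\tau(\psi)\in L_\alpha\wedge L_\beta\wedge V+L_\gamma\wedge V\wedge V.
\end{equation}
Apply Proposition \ref{prop:johnson} to $(H_\alpha,H_\beta)$ and to $(H_\gamma,H_\gamma)$. It gives Torelli elements $\mu\in\cG(H_\alpha,H_\beta)$ and $\nu\in\cG(H_\gamma,H_\gamma)$ with $\tau(\psi)=\tau(\mu)+\tau(\nu)$. Then $\phi=\mu^{-1}\psi\nu^{-1}$ lies in $\cK_g$. Set
\[
\rho=\mu^{-1}f=\phi\,\nu h.
\]
The first expression shows that $\rho$ takes $H'_\alpha$ to $H_\alpha$ and $H'_\beta$ to $H_\beta$. The second shows that it takes $H'_\gamma$ to $\phi(H_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Orient $X$ and $Y$ so that the homeomorphism preserves orientation. Their spines are $(g;k,0,0)$-pseudotrisections, and these have isomorphic forms by Theorem \ref{thm:FKSZ}. Now apply Theorem \ref{thm:pseudo}.
\end{proof}

\begin{remark}
Pseudotrisections are the generality needed for the application to Rohlin's theorem in \cite{LC}. The case $k=g$ of Theorem \ref{thm:pseudo}, where $H_\alpha=H_\beta$, is Morita's theorem on homology spheres.
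\end{remark}

\section{Trisections of arbitrary type}
\label{sec:general}

This section is not needed for Theorem \ref{thm:main}. It uses one more property of $\tau$, from \cite[Lemma 2.5]{Morita}.
\begin{enumerate}
\item[(J4)] If $\psi\in\cI_g$ extends over a handlebody with Lagrangian $L$, then $\tau(\psi)\in L\wedge V\wedge V$.
\end{enumerate}
Morita works relative to a disk in $\Sigma$. The closed case follows by isotoping $\psi$ to fix that disk.

\begin{proof}[Proof of Theorem \ref{thm:general}]
After a cyclic relabeling, the prescribed handlebody is $H_\gamma$. We follow the proof of Theorem \ref{thm:pseudo}, with primes denoting the spine of $\cT_Y$. Only the existence of $\theta$ and the inclusion \eqref{eq:sum} need new arguments.

{\it Existence of $\theta$.} Since $X$ is built from a neighborhood of its spine by adding 3- and 4-handles, $V/(L_\alpha+L_\beta+L_\gamma)=H_1(X)=0$. Suppose $L_\alpha\cap L_\beta\ne0$, and choose a primitive vector $e$ in it. As $e$ pairs trivially with $L_\alpha+L_\beta$, there is $e^*\in L_\gamma$ with $\langle e,e^*\rangle=1$. Put $R=\operatorname{span}(e,e^*)$, so that $V=R\oplus R^\perp$. A Lagrangian containing $e$ or $e^*$ is the sum of its intersections with $R$ and $R^\perp$. Hence the triple splits off the summand $(\ZZ e,\ZZ e,\ZZ e^*)$.

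Repeat this for all three pairs. We split off $k_1$, $k_2$ and $k_3$ summands of the three respective kinds, and are left with a triple whose pairwise intersections vanish. Each $V/(L_\lambda+L_{\lambda'})$ with $\lambda\ne\lambda'$ is the first homology of some $\del Z_i$, so it is torsion-free. The remaining Lagrangians are therefore pairwise complementary. The summands of rank 2 contribute nothing to the form, so the remaining triple is determined by the intersection form of $X$, by Theorem \ref{thm:FKSZ} and Lemma \ref{lem:triple}. The same holds for $Y$, and so $\theta$ exists. Choose $f$, $h$ and $\psi=fh^{-1}$ as before.

{\it Proof of \eqref{eq:sum}.} For $\lambda=\alpha,\beta$, Theorem \ref{thm:waldhausen} and Proposition \ref{prop:homology} give a mapping class $f_\lambda$ that induces $\theta$ and takes $(H'_\lambda,H'_\gamma)$ to $(H_\lambda,H_\gamma)$. Then $\psi=(ff_\lambda^{-1})(f_\lambda h^{-1})$ is a product of Torelli elements extending over $H_\lambda$ and $H_\gamma$, respectively. Use bars for images in $\bar V=V/L_\gamma$. Since $\omega\wedge V\subset L_\gamma\wedge V\wedge V$, the quotient of $U$ by $L_\gamma\wedge V\wedge V$ is $\Lambda^3\bar V$. By (J4), the image $t$ of $\tau(\psi)$ in this quotient lies in both $\bar L_\alpha\wedge\bar V\wedge\bar V$ and $\bar L_\beta\wedge\bar V\wedge\bar V$.

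The splitting above gives a basis of $\bar V$ that is the union of a basis of $\bar L_\alpha$ and a basis of $\bar L_\beta$, possibly overlapping. Each monomial occurring in $t$ has a factor in $\bar L_\alpha$ and a factor in $\bar L_\beta$. These factors can be chosen distinct: if one factor lies in both subgroups, any second factor lies in at least one. Thus $t\in\bar L_\alpha\wedge\bar L_\beta\wedge\bar V$, which is \eqref{eq:sum}.
\end{proof}

\end{document}
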